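\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Mann}{Mann}
\DeclareMathOperator{\Carmichael}{Carmichael}
\DeclareMathOperator{\Inequ}{Inequ}
\DeclareMathOperator{\BInequ}{BInequ}
\DeclareMathOperator{\spn}{span}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zhat}{\widehat{\mathbb{Z}}}

\title[A Short Completeness Proof For Integers With Powers]{A Short Completeness Proof For the Integers With Predicates For Powers}
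\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hieronymi, Reitmeir and Wang axiomatized the theory of \((\Z,+,(\ell^{\N})_{\ell\in L})\) for every set \(L\) of pairwise multiplicatively independent integers \(\ell\ge 2\), and deduced that \((\Z,+,k^{\N},\ell^{\N})\) is decidable. We prove the completeness of their axioms using only linear algebra and compactness. Their quantifier elimination and superstability results follow in a few lines. We also show that their axioms for the universal theory of \((\Z,+,<,(\ell^{\N})_{\ell\in L})\) need to be strengthened, and give a short proof that the corrected axioms suffice.
\end{abstract}

\maketitle

\section{Introduction}

The theory of \((\Z,+,<)\) is decidable by Presburger \cite{Presburger}, and it follows from B\"uchi \cite{Buchi} that it stays so when a predicate for one set of powers \(\ell^{\N}=\{1,\ell,\ell^2,\dots\}\) is added. With two multiplicatively independent bases, the theory is undecidable by Hieronymi and Schulz \cite{HS}. Its existential fragment is decidable by Karimov, Luca, Nieuwveld, Ouaknine and Worrell \cite{Karimov}.

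Much more can be said without the order. Palac\'in and Sklinos \cite{PS} and Poizat \cite{Poizat} proved that \((\Z,+,\ell^{\N})\) is superstable, and Conant \cite{Conant} extended this to finitely many bases. Lambotte and Point \cite{LP} axiomatized the expansions of \((\Z,+)\) by one regular sequence. Recently, Hieronymi, Reitmeir and Wang \cite{HRW} introduced a theory \(T(L)\) for every set \(L\subseteq\Z_{\ge2}\) of pairwise multiplicatively independent integers, and proved that it completely axiomatizes \((\Z,+,(\ell^{\N})_{\ell\in L})\). Their proof first shows that the powers are \emph{small} in every model. This uses quantifier elimination for \((\Z,+)\), a uniform version of the Mann property from \cite{vdDG}, and a sparseness criterion from \cite{Conant}. They then construct a back-and-forth system between saturated models.

We give a proof of this theorem, for the same axioms and all \(L\), that needs none of these steps. It follows the classical argument for vector spaces, in which one compares the sizes of two bases.
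\begin{itemize}
\item A model of \(T(L)\) spans a \(\Q\)-vector space, in which non-proportional powers are linearly independent. Choose a basis containing one power from each line that meets the powers. Label each basis element by its residues modulo all \(n\) and, if it is a power of \(\ell\), by \(\ell\). The labelled basis determines the model.
\item By compactness, every model has an elementary extension in which all possible labels occur equally often. To find new basis elements outside the span of the powers, we only need that a sum of \(m+1\) independent powers is not a linear combination of \(m\) powers.
\end{itemize}
Any two models therefore have isomorphic elementary extensions. The number-theoretic inputs are those of \cite{HRW}: the \(S\)-unit theorem is needed to state the axioms, and a theorem of \cite{Karimov} to compute them for two bases.

The way we read off linear independence and residues from the axioms goes back to \cite{HRW}. Lengths of sums also play a role in the smallness proof of \cite{LP}, and in the work of Berarducci, Mamino and Mennuni \cite{BMM} on vector spaces with a union of independent subspaces. Conant and Laskowski \cite{CL} earlier removed smallness from stability proofs for expansions of \((\Z,+)\), by stability-theoretic methods. We use no results from these papers.

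The paper \cite{HRW} also proposes axioms for the universal theory of the ordered structure. That statement is not correct as it stands: the axioms do not imply that a sum of two powers of \(2\) is never divisible by \(7\). We repair it by allowing congruences in several variables, and prove the corrected statement for all \(L\). A single induction on Archimedean classes replaces the pumping lemma and the case analysis used in \cite{HRW} for two bases. It works whenever the numbers \(1/\log\ell\) are linearly independent over \(\Q\), as conjectured in \cite[Section 3.3]{HRW}.

Section \ref{sec:prelim} sets up notation. Section \ref{sec:axioms} recalls the axioms and draws the consequences we need. Section \ref{sec:complete} contains the completeness proof, followed by decidability, quantifier elimination and superstability. Section \ref{sec:order} treats the order.

\section{Notation and Preliminaries}\label{sec:prelim}

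Fix a non-empty set \(L\subseteq\Z_{\ge2}\) of pairwise multiplicatively independent integers. (The case \(L=\emptyset\) is due to Presburger.) The language consists of \(+,-,0,1\) and unary predicates \(U_\ell\) for \(\ell\in L\). We abbreviate \(\exists y\,(ny=x)\) by \(D_n(x)\). The first three axiom schemata of \cite{HRW} are:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} the structure is a torsion-free abelian group with \(1\ne0\);
\item\label{A2} for \(n\ge2\) and all \(x\), exactly one of \(x+1,\dots,x+n\) satisfies \(D_n\);
\item\label{A3} \(U_\ell(1)\), and \(U_\ell(x)\leftrightarrow U_\ell(\ell x)\) for all \(x\).
\end{enumerate}

If \(M\) satisfies \ref{A1}, we regard \(\Z\subseteq M\subseteq M_\Q:=M\otimes\Q\). Spans and linear independence are taken over \(\Q\). Two non-zero elements are \emph{proportional} if they span the same line. We write \(A_\ell\) for the interpretation of \(U_\ell\) and put \(A:=\bigcup_\ell A_\ell\). An element of \(A_\ell\) is a \emph{power} with \emph{base} \(\ell\). It is \emph{non-standard} if it does not lie in \(\Q\).

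Let \(\Zhat=\varprojlim\Z/n\Z\). If \(M\) also satisfies \ref{A2}, then \(\Z/n\Z\to M/nM\) is bijective for each \(n\). Taking residues thus gives a homomorphism \(\rho\colon M\to\Zhat\) such that \(x\in nM\) if and only if \(\rho(x)\in n\Zhat\). Since \(\Zhat\) is torsion-free, \(\rho\) extends to a linear map \(M_\Q\to\Zhat\otimes\Q\), and the preceding equivalence says that
\begin{equation}\label{eq:M}
M=\{v\in M_\Q:\rho(v)\in\Zhat\}.
\end{equation}
For \(r\in\Zhat\), let \(r_n\in\{0,\dots,n-1\}\) be its residue modulo \(n\). Then \(\rho(x)=r\) is expressed by the formulas \(D_n(x-r_n)\), \(n\ge1\).

\section{Axioms}\label{sec:axioms}

\subsection{Mann Axioms}

\begin{fact}[\(S\)-unit theorem \cite{Evertse,vdPS}]\label{fact:sunit}
Let \(G\le\Q^\times\) be finitely generated and \(a_1,\dots,a_n,b\in\Z\setminus\{0\}\). Then \(a_1x_1+\dots+a_nx_n=b\) has only finitely many solutions in \(G^n\) for which no non-empty subsum of the left side vanishes.
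\end{fact}

Given \(n\ge1\), non-zero integers \(a_1,\dots,a_n,b\), and \(\ell_1,\dots,\ell_{n+1}\in L\), let \(\theta(x)\) say that \(U_{\ell_i}(x_i)\) holds for all \(i\), that
\[a_1x_1+\dots+a_nx_n=bx_{n+1},\]
and that no non-empty subsum of the left side vanishes. For solutions of \(\theta\) in \(\Z\), the ratios \(x_i/x_{n+1}\) take finitely many values by Fact \ref{fact:sunit}. These ratios determine the solution if some \(\ell_i\) differs from \(\ell_{n+1}\), by multiplicative independence. They also determine a solution whose smallest coordinate is \(1\). Hence the sets \(S\) below are finite.

\begin{definition}[{\cite[Definition 3.3]{HRW}}]\label{def:mann}
The schema \(\Mann(L)\) contains one axiom for each such \(\theta\).
\begin{itemize}
\item If the \(\ell_i\) are not all equal, let \(S\) be the set of solutions of \(\theta\) in \(\Z\). The axiom is \(\forall x\,\bigl(\theta(x)\to\bigvee_{s\in S}x=s\bigr)\).
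\item If they are all equal, let \(S\) be the set of solutions in \(\Z\) with some coordinate \(1\). The axiom is \(\forall x\,\bigl(\theta(x)\to\bigvee_{s\in S}\bigwedge_i s_{n+1}x_i=s_ix_{n+1}\bigr)\).
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:indep}
Suppose \(M\) satisfies \ref{A1}, \ref{A3} and \(\Mann(L)\), and \(0\notin A\).
\begin{enumerate}
\item Pairwise non-proportional powers are linearly independent.
\item A non-standard power has only one base.
\item If \(P\) is a set of pairwise non-proportional powers with \(1\in P\), then \(A_\ell\cap\spn P=M\cap\ell^{\Z}\cdot(P\cap A_\ell)\) for all \(\ell\in L\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(x_1,\dots,x_{n+1}\) be a minimal linearly dependent family of powers, with \(x_i\in A_{\ell_i}\). Then \(n\ge1\). By minimality, a linear relation among them has no zero coefficient and no vanishing proper subsum, so a Mann axiom applies. Either the \(\ell_i\) are not all equal and all \(x_i\) are integers, or the \(\ell_i\) all equal some \(\ell\) and all \(x_i\) lie in \(\ell^{\Z}x_{n+1}\). In both cases the \(x_i\) are proportional. This proves (i).

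The case \(n=1\) shows that proportional non-standard powers cannot have different bases, which gives (ii). It also shows that proportional elements of \(A_\ell\) differ by a factor in \(\ell^{\Z}\). Now let \(x\in A_\ell\cap\spn P\). By (i), \(x\) is proportional to some \(y\in P\). Since \(y\) is \(1\) or non-standard, \(y\in A_\ell\), and so \(x\in\ell^{\Z}y\). The other inclusion in (iii) follows from \ref{A3}.
\end{proof}

The next fact, which rests on Baker's theorem, is used only for computability.

\begin{fact}[{\cite[Theorem 8]{Karimov}}]\label{fact:karimov}
Let \(k,\ell\ge2\) be multiplicatively independent, \(z_1,\dots,z_n\in\{k,\ell\}\), and \(c_1,\dots,c_n,d\in\Z\). One can compute a definition of \(\{e\in\N^n:\sum_i c_iz_i^{e_i}=d\}\) by a finite disjunction of finite conjunctions of conditions \(e_i=e_j+c\) and \(e_i=c\), with constants \(c\in\N\).
\end{fact}

\begin{lemma}\label{lem:computable}
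If \(|L|=2\), then \(\Mann(L)\) is computable.
\end{lemma}

\begin{proof}
Each set \(S\) in Definition \ref{def:mann} is given by a Boolean combination of linear equations in powers. By Fact \ref{fact:karimov}, we can compute a Presburger formula defining its set of exponent tuples. This set is finite, so the decision procedure for Presburger arithmetic lets us find a bound for it and list it.
\end{proof}

\subsection{Carmichael Axioms}

\begin{definition}[{\cite[Definition 3.7]{HRW}}]
The schema \(\Carmichael(L)\) says that for \(\ell\in L\) and every \(x\) with \(U_\ell(x)\):
\begin{itemize}
\item if \(x\notin\{1,\ell,\dots,\ell^{m-1}\}\), then \(\neg D_{\ell^m}(x-c)\) for \(0<c<\ell^m\);
\item if \(n\) is coprime to \(\ell\), then \(\neg D_n(x-c)\) for each \(c\in\{1,\dots,n\}\) that is not congruent modulo \(n\) to an element of \(\ell^{\N}\).
\end{itemize}
\end{definition}

Let \(C_\ell\) be the set of \(r\in\Zhat\) such that, for every \(n\), infinitely many \(j\) satisfy \(\ell^j\equiv r\pmod n\). It is non-empty because \(\Zhat\) is compact. We write \(\varphi\) for Euler's function.

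\begin{lemma}\label{lem:residue}
If \(M\) satisfies \ref{A1}, \ref{A2} and \(\Carmichael(L)\), then \(0\notin A\), and \(\rho(a)\in C_\ell\) for every non-standard \(a\in A_\ell\).
\end{lemma}

\begin{proof}
The axiom for the modulus \(\ell+1\) gives \(0\notin A_\ell\). Write a given \(n\) as \(n_1n_2\), where \(n_1\) divides some \(\ell^m\) and \(n_2\) is coprime to \(\ell\). The axioms give \(a\equiv0\pmod{n_1}\) and \(a\equiv\ell^s\pmod{n_2}\) for some \(s\). So \(a\equiv\ell^j\pmod n\) whenever \(j\ge m\) and \(j\equiv s\pmod{\varphi(n_2)}\).
\end{proof}

\subsection{Inequality Axioms}

The axioms in this subsection are needed only in Section \ref{sec:order}. Let \(\mathcal Z:=(\Z,+,-,0,1,<,(\ell^{\N})_{\ell\in L})\). A \emph{congruence system modulo \(n\)} is a finite conjunction \(\Gamma(x)\) of formulas \(D_n(c_0+c_1x_1+\dots+c_mx_m)\) with \(c_i\in\Z\). Inequalities between vectors are read coordinatewise.

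\begin{definition}\label{def:inequ}
As in \cite{HRW}, \(\BInequ(L)\) says that all powers are positive and that \(x<y<\ell x\) has no solution in \(U_\ell\). Let \(\Inequ^+(L)\) and \(\Carmichael^+(L)\) consist of the sentences true in \(\mathcal Z\) that have the respective forms
\begin{gather*}
\forall x\,\Bigl(\bigwedge_iU_{\ell_i}(x_i)\to\neg\bigl(Cx>0\wedge\Gamma(x)\bigr)\Bigr),\\
\forall x\,\Bigl(\bigwedge_i\bigl(U_{\ell_i}(x_i)\wedge x_i\ge\ell_i^{\,n}\bigr)\to\neg\Gamma(x)\Bigr).
\end{gather*}
Here \(C\) is an integer matrix and \(\Gamma\) is a congruence system modulo \(n\).
\end{definition}

All these sentences are universal. Since
\begin{equation}\label{eq:period}
\ell^{s+\varphi(n)}\equiv\ell^s\pmod n\qquad\text{for }s\ge n,
\end{equation}
the schema \(\Carmichael^+(L)\) is computable for finite \(L\). The schema \(\Inequ(L)\) of \cite{HRW} is the part of \(\Inequ^+(L)\) in which \(\Gamma\) has the form \(\bigwedge_iD_n(x_i-c_i)\) with \(n\ge2\).

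\section{The Complete Theory Without Order}\label{sec:complete}

\begin{definition}[{\cite[Definition 5.1]{HRW}}]
The theory \(T(L)\) consists of \ref{A1}--\ref{A3}, \(\Mann(L)\) and \(\Carmichael(L)\).
\end{definition}

It holds in \((\Z,+,-,0,1,(\ell^{\N})_{\ell\in L})\). In this section, \(M\) and \(N\) are models of \(T(L)\).

\subsection{Labelled Bases}

\begin{definition}
A set \(B\subseteq M\) is \emph{adapted} if \(1\in B\), the powers in \(B\) are pairwise non-proportional, and \(B\setminus A\) is linearly independent modulo \(\spn A\). The \emph{label} of \(b\in B\setminus\{1\}\) is \((\ell,\rho(b))\) if \(b\in A_\ell\), and \((*,\rho(b))\) if \(b\notin A\). The element \(1\) has a label of its own.
\end{definition}

By Lemmas \ref{lem:indep} and \ref{lem:residue}, an adapted set is linearly independent, and each of its elements other than \(1\) has a unique label, which lies in
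\[\Lambda:=\{(\ell,r):\ell\in L,\ r\in C_\ell\}\cup\{(*,r):r\in\Zhat\}.\]
Being adapted is expressed by a set of formulas, so it is preserved in elementary extensions, as are the labels. Every adapted set extends to an \emph{adapted basis} of \(M_\Q\): add powers until they span \(\spn A\), and then complete to a basis with elements of \(M\). The powers in any adapted basis \(B\) span \(\spn A\), so Lemma \ref{lem:indep}(iii) gives
\begin{equation}\label{eq:A}
A_\ell=M\cap\ell^{\Z}\cdot(B\cap A_\ell).
\end{equation}
In particular, a power has exactly one non-zero coordinate with respect to \(B\).

\begin{lemma}\label{lem:iso}
A label-preserving bijection between adapted bases of \(M\) and \(N\) extends to an isomorphism \(M\to N\).
\end{lemma}

\begin{proof}
Its linear extension \(M_\Q\to N_\Q\) fixes \(1\) and commutes with \(\rho\). It maps \(M\) onto \(N\) by \eqref{eq:M}, and it respects each \(U_\ell\) by \eqref{eq:A}.
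\end{proof}

\begin{lemma}\label{lem:enlarge}
Let \(B\) be an adapted basis of \(M\) and \(\kappa\ge|M|+2^{\aleph_0}\). Some elementary extension of \(M\) of cardinality \(\kappa\) has an adapted basis that contains \(B\) and in which each label in \(\Lambda\) occurs \(\kappa\) times outside \(B\).
\end{lemma}

\begin{proof}
We apply compactness twice.

First take \(\kappa\) new constants \(c\) for each label \((\ell,r)\in\Lambda\). Add to the elementary diagram of \(M\) the sentences
\[U_\ell(c),\qquad D_n(c-r_n),\qquad pc\ne qd,\]
where \(n\ge1\), \(p,q\in\Z\setminus\{0\}\), and \(d\) is an element of \(B\) or another new constant. Any finitely many of them can be satisfied in \(M\) by choosing the constants one at a time. Indeed, as \(r\in C_\ell\), infinitely many elements of \(\ell^{\N}\) satisfy the congruences required of \(c\), and each inequation excludes at most one. We obtain \(M_1\succeq M\) of cardinality \(\kappa\) with an infinite set \(P\) of new powers such that \(B\cup P\) is adapted.

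Next take \(\kappa\) new constants \(c\) for each label \((*,r)\). Add to the elementary diagram of \(M_1\) the sentences \(D_n(c-r_n)\) and
\begin{equation}\label{eq:free}
\forall y_1\dots y_m\,\Bigl(\bigwedge_iU_{\ell_i}(y_i)\to t\ne q_1y_1+\dots+q_my_m\Bigr).
\end{equation}
Here \(\ell_i\in L\), \(q_i\in\Z\), and \(t\) is an integer combination of these constants and elements of \(B\) in which one of the constants has a non-zero coefficient. Given finitely many such sentences, let \(n\) be a common multiple of their moduli and \(m\) a bound on their numbers of variables. Interpret each constant \(c\) that occurs, with label \((*,r)\), as
\[r_n+n(a_0+\dots+a_m),\]
where \(a_0,\dots,a_m\in P\) are distinct and different constants use disjoint subsets of \(P\). The congruences hold. In an adapted basis of \(M_1\) containing \(B\cup P\), each \(t\) has at least \(m+1\) non-zero coordinates, whereas a combination of \(m\) powers has at most \(m\). So the sentences \eqref{eq:free} hold as well.

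We obtain \(M_2\succeq M_1\) of cardinality \(\kappa\) in which \(B\) and all the new constants form an adapted set. Extend this set to an adapted basis. Each label occurs outside \(B\) at least \(\kappa\) times, and at most \(|M_2|=\kappa\) times.
\end{proof}

\begin{theorem}\label{thm:main}
Every label-preserving bijection between adapted subsets of \(M\) and \(N\) is an elementary map. In particular, \(T(L)\) is complete.
\end{theorem}

\begin{proof}
Extend both sets to adapted bases, and apply Lemma \ref{lem:enlarge} on both sides with the same \(\kappa\). In each resulting basis, every label in \(\Lambda\) occurs exactly \(\kappa\) times outside the set we started from. The bijection therefore extends to a label-preserving bijection of these bases, and by Lemma \ref{lem:iso} to an isomorphism between elementary extensions of \(M\) and \(N\). For completeness, start from the adapted sets \(\{1\}\).
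\end{proof}

Note that for \(g\ge2\) and \(j\ge1\), the set \((g^j)^{\N}\) is defined by \(U_g(x)\wedge D_{g^j-1}(x-1)\).

\begin{corollary}
The theory of \((\Z,+,k^{\N},\ell^{\N})\) is decidable for all \(k,\ell\ge2\).
\end{corollary}

\begin{proof}
If \(k\) and \(\ell\) are multiplicatively independent, then \(T(\{k,\ell\})\) is complete by Theorem \ref{thm:main} and computable by Lemma \ref{lem:computable}. Otherwise both are powers of one integer \(g\). Both predicates are then definable from \(g^{\N}\), and we apply the first case to \(g\) and \(g+1\).
\end{proof}

\subsection{Quantifier Elimination and Superstability}

The next two corollaries are Theorem 5.8 and Corollary 5.9 of \cite{HRW}. Let \(\Sigma\) consist of the Boolean combinations of formulas \(\exists y\,\bigl(\bigwedge_iU_{\ell_i}(y_i)\wedge\psi(x,y)\bigr)\), where \(\psi\) is quantifier-free in \(+,-,0,1\) and the \(D_n\).

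\begin{corollary}
Every formula is equivalent in \(T(L)\) to one in \(\Sigma\).
\end{corollary}

\begin{proof}
It suffices to show that tuples \(\alpha\) from \(M\) and \(\beta\) from \(N\) satisfying the same formulas of \(\Sigma\) have the same type. Reorder so that \(\alpha_1,\dots,\alpha_r\) is a maximal subtuple that is independent modulo \(\spn A\). Choose powers \(a_1,\dots,a_s\) such that \(1,a_1,\dots,a_s,\alpha_1,\dots,\alpha_r\) enumerates an adapted set whose span contains every \(\alpha_i\).

By compactness, an elementary extension of \(N\) contains powers \(b_i\), with the same bases as the \(a_i\), such that \((\beta,b)\) and \((\alpha,a)\) satisfy the same formulas \(\psi\) as above. Independence modulo the span of the powers is expressed by formulas of \(\Sigma\). So \(1,b_1,\dots,b_s,\beta_1,\dots,\beta_r\) is adapted, with the same labels. The \(\alpha_i\) and \(\beta_i\) are the same linear combinations of the two adapted tuples, so Theorem \ref{thm:main} applies.
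\end{proof}

\begin{corollary}
The theory \(T(L)\) is superstable, and so is the theory of \((\Z,+,(\ell^{\N})_{\ell\ge2})\).
\end{corollary}

\begin{proof}
Let \(|M|=\kappa\ge2^{\aleph_0}\), and let \(B\) be an adapted basis of \(M\). An element of an elementary extension has the form \(v+q_1b_1+\dots+q_sb_s\), where \(v\in M_\Q\), \(q_i\in\Q\), and the \(b_i\) are distinct new elements of an adapted basis extending \(B\). By Theorem \ref{thm:main}, its type over \(M\) depends only on \(v\), the \(q_i\) and the labels of the \(b_i\). So there are at most \(\kappa\) types. For the last claim, let \(L\) be the set of integers \(\ell\ge2\) that are not perfect powers.
\end{proof}

\section{The Universal Theory With Order}\label{sec:order}

\begin{definition}
Let \(T_0(L)\) consist of the axioms for ordered abelian groups with least positive element \(1\), together with \ref{A3}, \(\Mann(L)\) and \(\BInequ(L)\).
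\end{definition}

In a model of \(T_0(L)\), the subgroup \(\Z\) is convex, so every element outside \(\Z\) is infinite. Lemma \ref{lem:indep} applies to such a model.

The theory \(T_\forall(L)\) of \cite[Definition 6.1]{HRW} consists of \(T_0(L)\), the axioms saying that at most one of \(x+1,\dots,x+n\) is divisible by \(n\), and \(\Carmichael(L)\). For \(|L|\ge3\), it has \(\Inequ(L)\) in place of \(\BInequ(L)\) and \(\Carmichael(L)\). Theorem 6.13 of \cite{HRW} asserts that it axiomatizes the universal theory of \(\mathcal Z\).

\begin{proposition}\label{prop:counter}
If \(2\in L\), then \(T_\forall(L)\) does not imply the sentence
\[\forall x\,\forall y\,\forall z\,\bigl(U_2(x)\wedge U_2(y)\to x+y\ne7z\bigr),\]
which is true in \(\mathcal Z\).
\end{proposition}

\begin{proof}
The sentence is true because the powers of \(2\) are \(1\), \(2\) or \(4\) modulo \(7\). In some \(\Z^*\succeq\mathcal Z\), choose non-proportional non-standard powers \(a,b\) of \(2\). Put \(c=(a+b)/7\) and
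\[M=\Z\oplus\Z a\oplus\Z c\subseteq\Z^*_\Q.\]
Give \(M\) the induced order, and let \(U_\ell\) hold of those elements of \(M\) that are powers of \(\ell\) in \(\Z^*\). The sentence fails in \(M\).

All elements of \(M\setminus\Z\) are infinite and \(\Z\) is a direct summand of \(M\). This gives discreteness and the axioms on \(x+1,\dots,x+n\). The vectors \(a\) and \(b=7c-a\) are primitive in the lattice \(M\). By Lemma \ref{lem:indep}, the non-standard powers in \(M\) are thus the \(2^ja\) and \(2^jb\) with \(j\ge0\), and \ref{A3} follows.

Each remaining axiom forbids a configuration of powers described by linear equations, inequations, inequalities and conditions \(D_n(x-k)\) with \(k\in\Z\). If such a condition holds in \(M\) for \(x=2^ja\) or \(x=2^jb\), then \(n\) divides both \(2^j\) and \(k\), so it holds in \(\Z^*\). For standard \(x\) it holds in \(\Z^*\) too. A forbidden configuration in \(M\) would therefore be one in \(\Z^*\).
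\end{proof}

The step that fails is in \cite[Lemma 6.11]{HRW}. Without \ref{A2}, a linear combination of powers can be divisible by \(n\) although its terms are congruent to no integers modulo \(n\). In the presence of \ref{A2}, splitting into residue classes shows that \(\Inequ^+(L)\) and \(\Carmichael^+(L)\) follow from the original schemata.

\subsection{Inequalities in Powers}

Call a set \(S\subseteq\Z_{\ge2}\) \emph{log-independent} if the numbers \(1/\log\ell\), \(\ell\in S\), are linearly independent over \(\Q\). Our set \(L\) is log-independent if \(|L|\le2\). See \cite{Berthe} for this condition on larger sets. The following is Kronecker's theorem \cite[Theorem 444]{HW}, applied to the numbers \(1/\log\ell\) with \(\log T\) as the real parameter.

\begin{fact}\label{fact:kronecker}
Let \(S\) be finite and log-independent, and let \(\lambda\in\R_{>0}^S\). There are real numbers \(T_\nu\to\infty\) and tuples \(w_\nu\in\prod_{\ell\in S}\ell^{\N}\) with \(w_\nu/T_\nu\to\lambda\).
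\end{fact}

We also use Fourier--Motzkin elimination. Eliminating variables from a finite system of strict linear inequalities yields finitely many non-negative combinations of them, which characterize solvability in any non-trivial divisible ordered abelian group. The plan of eliminating the largest variables first comes from \cite{Karimov}, and a decomposition into levels by means of recession cones appears in Nieuwveld \cite{Nieuwveld}. The proof below shortens the induction by allowing one real scaling factor for each base.

\begin{lemma}\label{lem:cone}
Let \(S\) be finite and log-independent, and \(\ell_1,\dots,\ell_m\in S\). Let \(\alpha_1,\dots,\alpha_m\) be positive elements of an ordered \(\Q\)-vector space such that \(\alpha_i\) and \(\alpha_j\) lie in different Archimedean classes whenever \(i\ne j\) and \(\ell_i=\ell_j\). If \(C\) is a rational matrix with \(C\alpha>0\), then \(Cz>0\) has solutions in \(\prod_i\ell_i^{\N}\) with all coordinates arbitrarily large.
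\end{lemma}

\begin{proof}
Let \(O=\{x\in\R^m:Cx>0\}\), an open cone. For \(\lambda\in\R^S\), write \(\lambda\cdot x=(\lambda_{\ell_i}x_i)_i\). It suffices to find \(z\in\prod_i\ell_i^{\N}\) and \(\lambda>0\) with \(\lambda\cdot z\in O\). For then Fact \ref{fact:kronecker} gives \(w_\nu\cdot z\in O\) for all large \(\nu\), and these are the required solutions.

We use induction on \(m\), the case \(m=0\) being trivial. Reorder so that \(\alpha_1,\dots,\alpha_d\) are the coordinates in the largest Archimedean class. Let \(e_i=\sup\{q\in\Q:q\alpha_1<\alpha_i\}\) be the standard part of the ratio of \(\alpha_i\) to \(\alpha_1\). Then \(e_i>0\) for \(i\le d\) and \(e_i=0\) for \(i>d\). Moreover \(Ce\ge0\), so \(O+Te\subseteq O\) for \(T\ge0\).

By Fourier--Motzkin elimination, the projection of \(O\) to the last \(m-d\) coordinates is given by strict homogeneous rational inequalities that hold for \((\alpha_{d+1},\dots,\alpha_m)\). By induction there is a point \((p,z')\in O\) with \(p\in\R^d\) and \(z'\in\prod_{i>d}\ell_i^{\N}\).

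The bases \(\ell_1,\dots,\ell_d\) are distinct. By Fact \ref{fact:kronecker}, along some sequence \(T\to\infty\) there are \(z_i\in\ell_i^{\N}\) with \(z_i/T\to e_i\) for \(i\le d\). Put
\[\lambda_{\ell_i}=(p_i+Te_i)/z_i\quad(i\le d),\qquad\lambda_\ell=1\quad\text{for all other }\ell\in S.\]
Every \(\lambda_\ell\) tends to \(1\), so eventually \(\lambda>0\) and \((p,\lambda\cdot z')\in O\). Then
\[\lambda\cdot(z_1,\dots,z_d,z')=(p,\lambda\cdot z')+Te\in O.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:transfer}
Let \(M\models T_0(L)\). Assume that \(M\models\Inequ^+(L)\), or that \(L\) is log-independent and \(M\models\Carmichael^+(L)\). Let \(a_1,\dots,a_m\) be pairwise non-proportional non-standard powers with bases \(\ell_1,\dots,\ell_m\). Then every system \(Cx>0\wedge\Gamma(x)\) satisfied by \(a\) has solutions in \(\prod_i\ell_i^{\N}\) with all coordinates arbitrarily large.
\end{lemma}

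\begin{proof}
Each \(a_i\) exceeds every integer. In the first case, fix \(K\in\N\), add a variable \(x_0\) for the power \(1\) and the inequalities \(x_i>Kx_0\), and apply \(\Inequ^+(L)\).

In the second case, let \(n\) be the modulus of \(\Gamma\). By \(\Carmichael^+(L)\), the system \(\Gamma\) has a solution \(u\in\prod_i\ell_i^{\N}\) with \(u_i\ge\ell_i^{\,n}\). By \eqref{eq:period}, it remains a solution when each \(u_i\) is multiplied by a power of \(\ell_i^{\varphi(n)}\). Two distinct \(a_i<a_j\) with the same base \(\ell\) lie in different Archimedean classes. Otherwise \(\ell^sa_i\le a_j<\ell^{s+1}a_i\) for some \(s\in\N\), and \(\BInequ(L)\) forces \(a_j=\ell^sa_i\). Now apply Lemma \ref{lem:cone} to the bases \(\ell_i^{\varphi(n)}\), the elements \(a_i/u_i\), and the matrix \(C\operatorname{diag}(u)\).
\end{proof}

\subsection{Returning to the Integers}

\begin{theorem}\label{thm:universal}
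For every \(L\), the universal theory of \(\mathcal Z\) is axiomatized by \(T_0(L)\cup\Inequ^+(L)\). If \(L\) is log-independent, it is also axiomatized by \(T_0(L)\cup\Carmichael^+(L)\). The latter axioms are computable if \(|L|=2\).
\end{theorem}

\begin{proof}
Computability follows from Lemma \ref{lem:computable} and \eqref{eq:period}. The axioms are universal and true in \(\mathcal Z\). So we must show that an existential sentence true in a finitely generated model \(M\) is true in \(\mathcal Z\). Given a finite set \(F\subseteq M\), it suffices to find \(\Z^*\succeq\mathcal Z\) and a group homomorphism \(h\colon M\to\Z^*\) with \(h(1)=1\) that preserves the sign of each \(f\in F\) and the truth value of each \(U_\ell(f)\).

We first define \(h\) on \(M_0=M\cap\spn A\). Choose a basis \(1,a_1,\dots,a_m\) of \(\spn A\) consisting of powers. Write finitely many generators of \(M_0\) as \(t_j(a)/n\), where the \(t_j\) are affine forms over \(\Z\), and let \(\Gamma(x)=\bigwedge_jD_n(t_j(x))\). By Lemma \ref{lem:transfer} and compactness, a proper extension \(\Z^*\succeq\mathcal Z\) contains non-standard powers \(b_i\), with the same bases as the \(a_i\), that satisfy \(\Gamma\) and all strict homogeneous linear inequalities satisfied by \(a\). Because of \(\Gamma\), the linear map \(h\) with \(1\mapsto1\) and \(a_i\mapsto b_i\) sends \(M_0\) into \(\Z^*\).

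A non-trivial integer combination of the \(b_i\) has the same sign as the corresponding combination of the \(a_i\). In particular the \(b_i\) are pairwise non-proportional, so \(1,b_1,\dots,b_m\) are independent by Lemma \ref{lem:indep}. Both combinations are therefore infinite, and \(h\) is strictly increasing on \(M_0\). By Lemma \ref{lem:indep}(iii), it preserves the truth value of each \(U_\ell\) there.

As \(M/M_0\) is finitely generated and torsion-free, we can write \(M=M_0\oplus\Z\gamma_1\oplus\dots\oplus\Z\gamma_r\). The map \(h\) embeds the ordered group \(M_0/\Z\) in the non-trivial divisible ordered group \(\Z^*/\Z\). The signs of the cosets \(f+\Z\), for \(f\in F\setminus M_0\), give finitely many strict linear inequalities in the \(\gamma_j+\Z\) with constants from \(M_0/\Z\). By Fourier--Motzkin elimination, their images under \(h\) have a solution \((\delta_j+\Z)_j\) in \(\Z^*/\Z\). Put \(h(\gamma_j)=\delta_j+z_j\) with \(z\in\Z^r\). For every choice of \(z\) and every \(f\in F\setminus M_0\), the element \(h(f)\) is infinite and has the correct sign.

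It remains to choose \(z\) so that none of these \(h(f)\) is a power. A coset of \(\Z\) other than \(\Z\) contains at most one power, since two would be non-proportional and linearly dependent together with \(1\). Each \(h(f)\) is a non-constant affine function of \(z\) with values in one such coset. We thus only have to avoid finitely many affine hyperplanes, and these do not cover \(\Z^r\).
\end{proof}

\end{document}
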